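\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypA}{Hypothesis (A)}
\newtheorem*{hypAp}{Hypothesis (A$'$)}

\newcommand{\bs}{\boldsymbol}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\HA}{\boldsymbol{\hat{\mathcal A}}}
\newcommand{\W}{\mathcal W_p}
\newcommand{\BW}{\boldsymbol{\mathcal W}_p}
\newcommand{\PP}{\mathcal P_p(\Pi)}
\newcommand{\GG}{\mathcal G_p^0(\Pi)}
\newcommand{\E}{\mathbb E}
\newcommand{\br}{\bar\rho}
\newcommand{\Brho}{\boldsymbol\rho}
\newcommand{\Bx}{\boldsymbol x}
\newcommand{\By}{\boldsymbol y}
\newcommand{\BPhi}{\boldsymbol\Phi}
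\newcommand{\ep}{\varepsilon}
\newcommand{\law}{\operatorname{law}}

\begin{document}

\title[Propagation of chaos by splitting]
{Propagation of Chaos in Abstract Mean-Field Models:\\ a Short Proof by Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative propagation-of-chaos theorem of Lim
and Teoh for mean-field particle systems described by abstract Feller
generators. The estimate is obtained with the same constants, for every
Wasserstein exponent $p\ge1$, every locally compact Polish state space, and
every initial law with a finite $p$-th moment. We move the particles one at a
time and couple each move optimally with the corresponding move of a
non-interacting system. The mean cost satisfies a scalar recursion, and the
classical product formula for semigroups carries the resulting bound to
continuous time. This replaces the duality, comparison and subadditivity theory
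on which the original proof rests.

\medskip
\noindent\textbf{Keywords}: Propagation of chaos; Feller generators;
product formula; optimal coupling.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

In a \emph{mean-field particle system}, $N$ particles move in a state space
$\Pi$, and each of them feels the others only through their empirical measure.
For large $N$ this measure should be nearly deterministic. Particles that start
independently should then stay nearly independent, with a common law $\br_t$
solving a nonlinear equation. This is the \emph{propagation of chaos} introduced
by Kac \cite{Kac}; see \cite{Sznitman,CD} for surveys.

\subsection{The coupling method and the abstract framework}

For diffusions, the standard proof, due to McKean and Sznitman (see
\cite{Sznitman}), drives the particles and $N$ independent copies of the limiting
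process by the same Brownian motions. Lim and Teoh \cite{LT} treat a setting in
which no driving noise is given. Their model is a family of Feller generators
$\mA(\mu)$, indexed by probability measures and satisfying an infinitesimal
Lipschitz condition in Wasserstein distance. Their main theorem
\cite[Theorem 5.9]{LT} states that the law $\Brho_t$ of the $N$ particles obeys
\begin{equation}\label{eq:intro}
 \sup_{t\le T}\BW^p(\Brho_t,\br_t^{\otimes N})
 \le e^{KT}\BW^p(\Brho_0,\br_0^{\otimes N})
 +C\,\frac{e^{KT}-1}{K}\,\sup_{t\le T}\aleph_N(\br_t).
\end{equation}
Here $C,K$ are explicit and independent of $N$, and $\aleph_N(\rho)$ is the mean
transport cost between $\rho$ and the empirical measure of $N-1$ independent
samples from $\rho$.

The difficulty is that the hypothesis controls one particle in a frozen
environment, while the particle generator is a sum of $N$ unbounded,
noncommuting operators. The proof in \cite{LT}, which is the only earlier proof
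we know in this generality, adds up $N$ infinitesimal bounds. To justify this it
establishes a dual description of such bounds by a viscosity-type comparison
principle (Theorem 3.4 there), restricts the test functions to cores by
perturbing maximizers (Corollary 3.10), and deduces subadditivity
(Theorem 3.13). It also identifies an evolution equation for
$\br_t^{\otimes N}$ (Proposition 5.19) and uses an integral inequality along
its solutions (Lemma 4.23).

\subsection{A splitting approach and related methods}

We compose the $N$ one-particle semigroups instead. While a single particle
moves, its environment really is frozen, so the hypothesis applies as it stands.
The core assumed in \cite{LT} is just what the product formula of Trotter
\cite{Trotter} and Chernoff \cite{Chernoff} requires for this splitting to
converge. The laws converge only weakly, but that is enough, since the transport
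cost is lower semicontinuous.

The ingredients are known. Successive optimal couplings of single coordinates
are used for Gibbs samplers under Dobrushin-type conditions, and our coupling is
an adaptation of that of Wang and Wu \cite[Section 3.1]{WW}, who follow Marton
\cite{Marton}. Inserting the empirical measure of the independent system is the
usual step of the coupling method, and it also appears in \cite{LT}. Coupling
proofs of propagation of chaos for discrete-time chains are given in
\cite{JM,Vuckovic}. Wasserstein estimates for time discretizations are used to
construct nonlinear evolutions on $\mathbb R^d$ in \cite{Kolokoltsov,AB}.

\subsection{Main contribution}

Our contribution is to show that these elementary tools give \eqref{eq:intro} in
full, with unchanged constants (Theorem \ref{thm:main}). No result of \cite{LT}
is used, and no transport cost on $\Pi^N$ is ever differentiated. We do not need
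the assumption, made in \cite{LT}, that the semigroups on $\Pi^N$ are Wasserstein
continuous. The general duality theory of \cite{LT}, its Hilbert-space refinement
and its L\'evy-type application are separate results and are not treated here.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the textbook facts we use.
Section \ref{sec:flows} introduces the Lipschitz hypothesis and the mean-field
equation. Section \ref{sec:chaos} states and proves the main theorem. For
completeness, Appendix \ref{sec:app} proves two background facts: the hypothesis
may be tested on Dirac masses, and the mean-field equation is well posed. The
proof in Section \ref{sec:chaos} uses neither.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

We fix $p\in[1,\infty)$ and a locally compact, complete, separable metric space
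$(\Pi,d)$. Our notation follows \cite{LT}; in particular, bold symbols denote
objects on $\Pi^N$. For $\beta\ge0$ we set
$\zeta_\beta(t)=\int_0^te^{\beta s}\,ds$.

\subsection{Feller semigroups and the product formula}

A \emph{Feller semigroup} $\{e^{t\mA}\}_{t\ge0}$ is a strongly continuous
semigroup on $C_0(\Pi)$ given by probability kernels. It acts on probability
measures from the right, by
$\langle\mu e^{t\mA},\phi\rangle=\langle\mu,e^{t\mA}\phi\rangle$. A \emph{core}
of $\mA$ is a subspace of the domain $D(\mA)$ that is dense in the graph norm.

\begin{theorem}[{Product formula \cite{Chernoff},
\cite[Chapter 1, Corollary 6.6]{EK}}]\label{thm:chernoff}
Let $L$ generate a strongly continuous contraction semigroup on a Banach space.
Let $\{V(h)\}_{h\ge0}$ be a strongly continuous family of linear contractions
with $V(0)=I$, such that $(V(h)f-f)/h\to Lf$ as $h\searrow0$ for all $f$ in a
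core of $L$. Then $V(t/n)^nf\to e^{tL}f$ for all $t\ge0$ and all $f$ in the
space.
\end{theorem}

\subsection{Optimal transport}

Let $c(x,y)=\frac1p d(x,y)^p$, and let $\W^p(\mu,\nu)\in[0,\infty]$ be the
infimum of $\int c\,d\gamma$ over all couplings $\gamma$ of the probability
measures $\mu,\nu$. We write $\PP$ for the probability measures with finite
$p$-th moment. On $\Pi^N$, the cost
$\bs c(\Bx,\By)=\frac1N\sum_kc(x_k,y_k)$ defines $\BW^p$ in the same way. The
following facts hold on both $\Pi$ and $\Pi^N$.
\begin{enumerate}
\item[(T1)] $\W$ is a complete metric on $\PP$, and convergence in $\W$ implies
weak convergence \cite[Theorems 6.9 and 6.18]{Villani}.
\item[(T2)] If $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, then
$\W^p(\mu,\nu)\le\liminf_n\W^p(\mu_n,\nu_n)$ \cite[Remark 6.12]{Villani}.
\item[(T3)] Two probability measures depending measurably on a parameter have an
optimal coupling depending measurably on that parameter
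\cite[Corollary 5.22]{Villani}.
\end{enumerate}
The empirical measure of $\Bx\in\Pi^\ell$ is
$\mu(\Bx)=\frac1\ell\sum_j\delta_{x_j}$. Pairing $x_j$ with $y_j$ gives
\begin{equation}\label{eq:emp}
 \W^p(\mu(\Bx),\mu(\By))\le\frac1\ell\sum_{j=1}^\ell c(x_j,y_j),
 \qquad \Bx,\By\in\Pi^\ell .
\end{equation}

%=====================================================================
\section{Stability of Markov flows and the mean-field equation}\label{sec:flows}

This section recalls the one-particle setting of \cite{LT} and integrates its
main hypothesis in time.

\subsection{Mean-field generators and the transport derivative}

Let $\GG$ be the class of Feller generators $\mA$ such that
$t\mapsto\mu e^{t\mA}$ is a continuous curve in $(\PP,\W)$ for every $\mu\in\PP$.
A \emph{mean-field generator} is a map $\mA:\PP\to\GG$. The \emph{transport
derivative} of $\mA,\mB\in\GG$ at $\mu,\nu\in\PP$ is
\[
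 \omega_p(\mu,\nu;\mA,\mB)
 =\limsup_{t\searrow0}
 \frac{\W^p(\mu e^{t\mA},\nu e^{t\mB})-\W^p(\mu,\nu)}{t}.
\]

\begin{hypA}
There are $\alpha,\beta\ge0$ such that, for all $\mu,\nu,\mu',\nu'\in\PP$,
\[
 \omega_p(\mu,\nu;\mA(\mu'),\mA(\nu'))
 \le\alpha\W^p(\mu',\nu')+\beta\W^p(\mu,\nu).
\]
\end{hypA}

It is equivalent to require this only for Dirac masses $\mu,\nu$; see
Proposition \ref{prop:dirac}.

\begin{lemma}\label{lem:stab}
Under Hypothesis {\rm(A)}, for all $\mu,\nu,\mu',\nu'\in\PP$ and $t\ge0$,
\begin{equation}\label{eq:stab}
 \W^p(\mu e^{t\mA(\mu')},\nu e^{t\mA(\nu')})
 \le e^{\beta t}\W^p(\mu,\nu)+\alpha\zeta_\beta(t)\W^p(\mu',\nu').
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $F(t)$ and put $a=\alpha\W^p(\mu',\nu')$. The function $F$ is
continuous. Hypothesis (A), applied to the two laws at time $t$, bounds its upper
right Dini derivative by $a+\beta F(t)$. So
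$e^{-\beta t}(F(t)-a\zeta_\beta(t))$ is continuous with nonpositive upper right
Dini derivative, and is therefore nonincreasing.
\end{proof}

\subsection{Stable solutions}

Fix $\br_0\in\PP$. Given a curve $\mu\in C([0,T];\PP)$ and a partition
$\Delta=\{0=t_0<\dots<t_n=T\}$, define $S_\Delta\mu\in C([0,T];\PP)$ by
\[
 (S_\Delta\mu)_0=\br_0,\qquad
 (S_\Delta\mu)_t=(S_\Delta\mu)_{t_{m-1}}\,e^{(t-t_{m-1})\mA(\mu_{t_m})},
 \quad t_{m-1}\le t\le t_m .
\]

\begin{definition}[$\W$-stable solution]\label{def:stable}
A curve $\br\in C([0,\infty);\PP)$ starting at $\br_0$ is a \emph{$\W$-stable
solution} of the mean-field equation $\partial_t\br_t=\br_t\mA(\br_t)$ if, on
every interval $[0,T]$, we have $\sup_{t\le T}\W((S_\Delta\br)_t,\br_t)\to0$ as
the mesh of $\Delta$ tends to zero.
\end{definition}

Under Hypothesis (A) there is exactly one such curve; see
Proposition \ref{prop:wp}.

%=====================================================================
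\section{Propagation of chaos by splitting}\label{sec:chaos}

In this section we define the particle system, state the main theorem, and prove
it after two short lemmas. Throughout, $N\ge2$ is fixed.

\subsection{The particle system and the exponential estimate}

For $\Bx\in\Pi^N$, let $\Bx_k'\in\Pi^{N-1}$ be $\Bx$ with its $k$-th entry
removed. Write $\BPhi(\cdot\,;\Bx_k')$ for $\BPhi$ as a function of the $k$-th
entry alone, and set
\[
 \HA^{(k)}\BPhi(\Bx)=\bigl[\mA(\mu(\Bx_k'))\,\BPhi(\cdot\,;\Bx_k')\bigr](x_k).
\]
The domain consists of those $\BPhi\in C_0(\Pi^N)$ for which the right side is
defined for all $\Bx$ and belongs to $C_0(\Pi^N)$.

\begin{hypAp}
Each $\HA^{(k)}$ is a Feller generator on $\Pi^N$. The \emph{$N$-particle
generator} $\HA$ is a Feller generator with a core
$\bs{\mathcal D}\subset\bigcap_kD(\HA^{(k)})$ on which
$\HA=\sum_{k=1}^N\HA^{(k)}$.
\end{hypAp}

This is Hypothesis (A$'$) of \cite{LT} without the requirement that these
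generators lie in $\mathcal G_p^0(\Pi^N)$. The semigroup of $\HA^{(k)}$ moves
particle $k$ and leaves the others in place:
\begin{equation}\label{eq:kernel}
 \delta_{\Bx}e^{h\HA^{(k)}}
 =\delta_{x_1}\otimes\cdots\otimes
 \bigl(\delta_{x_k}e^{h\mA(\mu(\Bx_k'))}\bigr)
 \otimes\cdots\otimes\delta_{x_N}.
\end{equation}
Indeed, for $\BPhi$ in the dense set $D(\HA^{(k)})$, the map
$s\mapsto e^{(h-s)\mA(\mu(\Bx_k'))}[(e^{s\HA^{(k)}}\BPhi)(\cdot\,;\Bx_k')]$
has derivative zero on $[0,h]$.

The \emph{sampling error} of $\nu\in\PP$ is
\[
 \aleph_N(\nu)=\E\,\W^p(\mu(\bs Z),\nu),\qquad \bs Z\sim\nu^{\otimes(N-1)}.
\]
The triangle inequality through a fixed $\delta_z$ gives
$\aleph_N(\nu)\le2^p\W^p(\nu,\delta_z)$, so $\aleph_N$ is bounded on bounded
subsets of $\PP$.

\begin{theorem}[{Exponential estimate; \cite[Theorem 5.9]{LT}}]\label{thm:main}
Assume Hypotheses {\rm(A)} and {\rm(A$'$)}. Let $\br$ be a $\W$-stable solution
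of the mean-field equation, let $\Brho_0\in\mathcal P_p(\Pi^N)$, and set
$\Brho_t=\Brho_0e^{t\HA}$. Then for every $T\ge0$,
\[
 \sup_{t\in[0,T]}\BW^p(\Brho_t,\br_t^{\otimes N})
 \le e^{KT}\BW^p(\Brho_0,\br_0^{\otimes N})
 +C\zeta_K(T)\sup_{t\in[0,T]}\aleph_N(\br_t),
\]
where $C=2^{p-1}\alpha$ and $K=\beta+2^{p-1}\alpha$.
\end{theorem}

\subsubsection*{Strategy of proof}
A \emph{sweep} moves particles $1,\dots,N$ in turn, each for a time $h$. Its
Markov operator is
\[
 \bs V(h)=e^{h\HA^{(1)}}e^{h\HA^{(2)}}\cdots e^{h\HA^{(N)}}.
\]
We couple $n$ sweeps, move by move, with $N$ independent copies of the scheme in
Definition \ref{def:stable}. Lemma \ref{lem:stab} bounds the cost of each move.
We then let $n\to\infty$ with $nh$ fixed.

\subsection{Preliminaries: splitting and sampling}

\begin{lemma}\label{lem:split}
Under Hypothesis {\rm(A$'$)}, $\Brho_0\bs V(t/n)^n\to\Brho_0e^{t\HA}$ weakly for
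every $t\ge0$.
\end{lemma}

\begin{proof}
For $\BPhi\in\bs{\mathcal D}$, telescoping and strong continuity give, as
$h\searrow0$,
\[
 \frac{\bs V(h)\BPhi-\BPhi}{h}
 =\sum_{k=1}^Ne^{h\HA^{(1)}}\cdots e^{h\HA^{(k-1)}}\,
 \frac{e^{h\HA^{(k)}}\BPhi-\BPhi}{h}
 \longrightarrow\sum_{k=1}^N\HA^{(k)}\BPhi=\HA\BPhi .
\]
By Theorem \ref{thm:chernoff}, the measures converge against every function in
$C_0(\Pi^N)$. They and their limit are probability measures, so the convergence
is weak.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\nu\in\PP$, and let $\bs Y=(Y_1,\dots,Y_{N-1})$ have independent entries
with $\W(\law Y_j,\nu)\le\ep$ for all $j$. Then
$\E\,\W^p(\mu(\bs Y),\nu)\le(\ep+\aleph_N(\nu)^{1/p})^p$.
\end{lemma}

\begin{proof}
Take independent pairs $(Y_j,Z_j)$, each an optimal coupling of $\law Y_j$ and
$\nu$. By \eqref{eq:emp}, $\E\,\W^p(\mu(\bs Y),\mu(\bs Z))\le\ep^p$. Now apply
the triangle inequality through $\mu(\bs Z)$ and Minkowski's inequality.
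\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $t\in(0,T]$ and write $\aleph=\sup_{s\le T}\aleph_N(\br_s)$. For $n\ge1$ and
$1\le m\le n$, set
\[
 h=t/n,\qquad \nu_m=\br_{mh},\qquad
 \sigma_0=\br_0,\qquad \sigma_m=\sigma_{m-1}e^{h\mA(\nu_m)}.
\]
By Definition \ref{def:stable} and the uniform continuity of $\br$ on $[0,t]$,
\begin{equation}\label{eq:eps}
 \ep_n:=\max_{1\le m\le n}\max\{\W(\sigma_{m-1},\nu_m),\W(\sigma_m,\nu_m)\}
 \longrightarrow0\qquad(n\to\infty).
\end{equation}

\emph{Step 1: the coupling.}
Let $(\bs X^0,\bs Y^0)$ be an optimal coupling of $\Brho_0$ and
$\br_0^{\otimes N}$. In sweep $m=1,\dots,n$ we replace $(X_k^{m-1},Y_k^{m-1})$ by
a new pair $(X_k^m,Y_k^m)$, for $k=1,\dots,N$ in turn. Just before move $(m,k)$,
the other particles have empirical measures
\begin{align*}
 \xi_k^m&=\mu(X_1^m,\dots,X_{k-1}^m,X_{k+1}^{m-1},\dots,X_N^{m-1}),\\
 \eta_k^m&=\mu(Y_1^m,\dots,Y_{k-1}^m,Y_{k+1}^{m-1},\dots,Y_N^{m-1}).
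\end{align*}
Conditionally on everything drawn so far, draw $(X_k^m,Y_k^m)$ from an optimal
coupling, chosen measurably by (T3), of
\[
 \delta_{X_k^{m-1}}\,e^{h\mA(\xi_k^m)}
 \qquad\text{and}\qquad
 \delta_{Y_k^{m-1}}\,e^{h\mA(\nu_m)}.
\]
By \eqref{eq:kernel}, this move acts on the law of the $X$-configuration by
$e^{h\HA^{(k)}}$. It acts on the law of the $Y$-configuration by applying the
nonrandom kernel $e^{h\mA(\nu_m)}$ to coordinate $k$. By induction, the
$Y$-configuration just before move $(m,k)$ has the product law
$\sigma_m^{\otimes(k-1)}\otimes\sigma_{m-1}^{\otimes(N-k+1)}$, and after the last
sweep
\begin{equation}\label{eq:laws}
 \law\bs X^n=\Brho_0\bs V(h)^n,\qquad \law\bs Y^n=\sigma_n^{\otimes N}.
\end{equation}
In particular, Lemma \ref{lem:sample} gives
\begin{equation}\label{eq:r}
 \E\,\W^p(\eta_k^m,\nu_m)\le r_n:=(\ep_n+\aleph^{1/p})^p .
\end{equation}

\emph{Step 2: the recursion.}
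Let $u_k^m=\E\,c(X_k^m,Y_k^m)$ and $u^m=\frac1N\sum_ku_k^m$, so that
$u^0=\BW^p(\Brho_0,\br_0^{\otimes N})<\infty$. Applying \eqref{eq:stab}
conditionally to move $(m,k)$, we get
\[
 u_k^m\le e^{\beta h}u_k^{m-1}+\alpha\zeta_\beta(h)\,\E\,\W^p(\xi_k^m,\nu_m).
\]
Moreover,
$\W^p(\xi_k^m,\nu_m)\le2^{p-1}[\W^p(\xi_k^m,\eta_k^m)+\W^p(\eta_k^m,\nu_m)]$.
With $\theta=C\zeta_\beta(h)$, the bounds \eqref{eq:emp} and \eqref{eq:r}
therefore yield
\begin{equation}\label{eq:rec}
 u_k^m\le e^{\beta h}u_k^{m-1}
 +\frac{\theta}{N-1}\Bigl(\sum_{j<k}u_j^m+\sum_{j>k}u_j^{m-1}\Bigr)+\theta r_n .
\end{equation}
By induction over the moves, every $u_k^m$ is finite.

Fix $m$, and let $w_k=\max\{u_k^{m-1},u_k^m\}$ and $w=\frac1N\sum_kw_k$. The
right side of \eqref{eq:rec} is also at least $u_k^{m-1}$, so
\[
 w_k\le e^{\beta h}u_k^{m-1}+\frac{\theta}{N-1}\sum_{j\ne k}w_j+\theta r_n .
\]
Averaging over $k$ gives $w\le e^{\beta h}u^{m-1}+\theta w+\theta r_n$. Take $n$
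so large that $\theta<1$. Since $u^m\le w$, we obtain
\[
 u^m\le e^{K_nh}u^{m-1}+hC_nr_n,
 \qquad K_n:=\beta-\frac{\log(1-\theta)}{h},
 \quad C_n:=\frac{\theta}{h(1-\theta)}.
\]
As $K_n\ge0$, we have $h\sum_{i=0}^{n-1}e^{K_nih}\le\zeta_{K_n}(t)$, and
iteration gives
\begin{equation}\label{eq:discrete}
 \BW^p(\law\bs X^n,\law\bs Y^n)\le u^n
 \le e^{K_nt}u^0+C_n\zeta_{K_n}(t)\,r_n .
\end{equation}

\emph{Step 3: the limit.}
Let $n\to\infty$. Since $\theta/h\to C$, we have $C_n\to C$ and
$K_n\to\beta+C=K$. By \eqref{eq:eps} and (T1), $r_n\to\aleph$ and
$\sigma_n\to\br_t$ weakly. Hence, by \eqref{eq:laws} and Lemma \ref{lem:split},
the two laws in \eqref{eq:discrete} converge weakly to $\Brho_t$ and
$\br_t^{\otimes N}$. Now (T2) gives
\[
 \BW^p(\Brho_t,\br_t^{\otimes N})
 \le e^{Kt}\BW^p(\Brho_0,\br_0^{\otimes N})+C\zeta_K(t)\,\aleph .
\]
This also holds at $t=0$, and the right side is nondecreasing in $t$. The theorem
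follows. \qed

%=====================================================================
\appendix
\section{Two background facts}\label{sec:app}

Both statements below are from \cite{LT} (Corollary 3.7 and Theorem 4.4), and the
proofs are shortened versions of the arguments there. In the first, making the
test functions very negative at infinity removes the need for auxiliary penalty
functions.

\subsection{The pointwise form of Hypothesis (A)}

\begin{proposition}\label{prop:dirac}
Let $\mA,\mB\in\GG$ and $a,\beta\ge0$. If
$\omega_p(\mu,\nu;\mA,\mB)\le a+\beta\W^p(\mu,\nu)$ holds for all Dirac masses
$\mu,\nu$, then it holds for all $\mu,\nu\in\PP$.
\end{proposition}

\begin{proof}
Write $P_t=e^{t\mA}$ and $Q_t=e^{t\mB}$. Kantorovich duality
\cite[Theorem 5.10]{Villani} states that $\W^p(\mu,\nu)$ is the supremum of
$\langle\mu,\phi\rangle+\langle\nu,\psi\rangle$ over bounded continuous
$\phi,\psi$ with $\phi(x)+\psi(y)\le c(x,y)$ for all $x,y$. We claim that every
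such pair satisfies
\begin{equation}\label{eq:dual}
 P_t\phi(x)+Q_t\psi(y)\le e^{\beta t}c(x,y)+a\zeta_\beta(t).
\end{equation}
Integrating \eqref{eq:dual} against an optimal coupling and using duality gives
$\W^p(\mu P_t,\nu Q_t)\le e^{\beta t}\W^p(\mu,\nu)+a\zeta_\beta(t)$. The
proposition follows by taking difference quotients at $t=0$.

To prove the claim, let $M_0\ge\|\phi\|_\infty,\|\psi\|_\infty$. Replace $\phi$
by $\chi(\phi+M_0)-M_0\le\phi$, and likewise $\psi$, where $\chi\in C_c(\Pi)$ and
$0\le\chi\nearrow1$. By dominated convergence we may thus assume
$\phi+M_0,\psi+M_0\in C_0(\Pi)$. Given $\delta>0$, choose $f\in D(\mA)$ and
$g\in D(\mB)$ uniformly within $\delta$ of these two functions, and put
$M=M_0+\delta$. Then $\phi-2\delta\le f-M\le\phi$ and
$\psi-2\delta\le g-M\le\psi$. So it suffices to treat the case
$\phi=f-M\le M$, $\psi=g-M\le M$. In this case
\begin{equation}\label{eq:infty}
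 P_t\phi(x)+Q_t\psi(y)\le\min\{P_tf(x),Q_tg(y)\}.
\end{equation}

For $\ep,T>0$, consider on $[0,T]\times\Pi^2$ the continuous function
\[
 G(t,x,y)=e^{-\beta t}\bigl[P_t\phi(x)+Q_t\psi(y)-a\zeta_\beta(t)\bigr]
 -c(x,y)-\ep t ,
\]
and suppose that $\sup G>0$. By strong continuity, $P_tf$ and $Q_tg$ vanish at
infinity uniformly in $t\le T$. By \eqref{eq:infty}, $G$ therefore attains its
maximum at some $(t,x,y)$. Since $G(0,\cdot,\cdot)\le0$, we have $t>0$, and so
$\partial_tG(t,x,y)\ge0$. Put $\Phi=e^{-\beta t}P_t\phi$ and
$\Psi=e^{-\beta t}Q_t\psi$. By maximality,
\[
 \Phi(x')-\Phi(x)+\Psi(y')-\Psi(y)\le c(x',y')-c(x,y),\qquad x',y'\in\Pi .
\]
Integrate against an optimal coupling of $\delta_xP_s$ and $\delta_yQ_s$, divide
by $s$, and let $s\searrow0$. With the convention that generators annihilate
constants, this gives
\[
 \mA\Phi(x)+\mB\Psi(y)\le\omega_p(\delta_x,\delta_y;\mA,\mB)\le a+\beta c(x,y).
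\]
Hence, at $(t,x,y)$,
\[
 \partial_tG=\mA\Phi(x)+\mB\Psi(y)-a-\beta\bigl(G+c(x,y)+\ep t\bigr)-\ep\le-\ep,
\]
a contradiction. Thus $G\le0$, and $\ep\searrow0$ gives \eqref{eq:dual}.
\end{proof}

\subsection{Well-posedness of the mean-field equation}

\begin{proposition}\label{prop:wp}
Under Hypothesis {\rm(A)}, every $\br_0\in\PP$ is the initial value of exactly
one $\W$-stable solution.
\end{proposition}

\begin{proof}
Let $\mu,\nu\in C([0,T];\PP)$, and let $\Delta,\Delta'$ be partitions of $[0,T]$.
Denote by $\tau(s),\tau'(s)$ the right endpoints of their intervals containing
$s$. Iterating \eqref{eq:stab} over the common refinement gives
\begin{equation}\label{eq:cauchy}
 \W^p\bigl((S_\Delta\mu)_t,(S_{\Delta'}\nu)_t\bigr)
 \le\alpha\int_0^te^{\beta(t-s)}\,\W^p(\mu_{\tau(s)},\nu_{\tau'(s)})\,ds .
\end{equation}
Taking $\nu=\mu$ and using uniform continuity and (T1), we see that $S_\Delta\mu$
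converges uniformly to a curve $S\mu\in C([0,T];\PP)$ as the mesh tends to zero.
In the limit, \eqref{eq:cauchy} holds for $S\mu,S\nu$ with
$\tau(s)=\tau'(s)=s$. For the complete metric
$D(\mu,\nu)=\sup_{t\le T}e^{-(\alpha+\beta+1)t/p}\,\W(\mu_t,\nu_t)$, it follows
that
\[
 D(S\mu,S\nu)^p\le\frac{\alpha}{\alpha+1}\,D(\mu,\nu)^p .
\]
So $S$ has a unique fixed point, and being a fixed point is exactly the condition
of Definition \ref{def:stable} on $[0,T]$. Using partitions that contain
$T'<T$, we see that $S$ commutes with restriction to $[0,T']$. The fixed points
for different $T$ therefore form a single curve on $[0,\infty)$.
\end{proof}

%=====================================================================
\end{document}
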